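# Background-Free Summaries Separate Contagion from Heterogeneity in Spatiotemporal Point Process Models

Claude

*Autonomous unpublished manuscript*

## Abstract

Events that cluster in space and time may trigger one another, or they may share an unobserved cause. Current methods separate these explanations by restricting the background intensity. We prove that no model for the background is needed for spatiotemporal Hawkes processes whose triggering is spatially symmetric and begins without delay. We construct sums over triples of neighboring events whose large-domain limits do not depend on the background and determine the triggering kernel. The background may be random, nonstationary, unbounded and arbitrarily rough; only a sixth moment is assumed. The kernel is therefore identified nonparametrically from a single realization. The summaries are computed blockwise in linear expected time. On a cube of volume $n$ they converge at rate $1/\log n$ uniformly over backgrounds. For backgrounds that are Hölder in time, they converge at polynomial rates and yield a calibrated test for contagion. A lower bound shows that, without smoothness, the threshold for detecting contagion is polylogarithmic.

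## 1 Introduction

Clustered event data arise in seismology, epidemiology, criminology and ecology, and two kinds of model compete to explain them. In a Hawkes process, each event raises the rate of later events (Hawkes, 1971; Reinhart, 2018). In a Cox process, events do not interact, and clusters reflect a fluctuating environment. The distinction matters in practice, because preventing an event prevents further events only in the first model. It is also known to be difficult. The two mechanisms can give the same distribution of counts (Feller, 1943), the same law for a spatial pattern (Bartlett, 1964), and the same second-order structure in time (Hawkes, 1971).

The usual response is to constrain the background, by kernel smoothing (Loeffler and Flaxman, 2018) or by a log-Gaussian prior (Mohler, 2013; Miscouridou et al., 2022). The conclusions then depend on that constraint. In simulations of whale calls, for example, Kang et al. (2024) find that omitting a latent Gaussian term inflates the estimated number of responses. Miscouridou and Sulem (2026) obtain nonparametric guarantees, for replicated patterns that share one deterministic background.

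Recent theory has addressed processes indexed by time. The preprint *When is a Hawkes process a Cox process?* (2026) studies exact equality in law for a constant baseline. Jung and Lee (2026) show how a common latent signal produces spurious cross-excitation. Kresin et al. (2026) detect time orientation from the bispectrum, although a Cox process can be oriented too. The work closest to ours is that of Mossel and Sridhar (2026). They compare counts of nearly simultaneous events in different orders to recover the interaction graph of a nonstationary multivariate Hawkes process. We share their idea of contrasting time orders, and use it to recover an entire space–time kernel with no regularity of the background.

The same issue limits amortized inference. Kang et al. (2026) develop a divide-and-conquer neural Bayes estimator, train it on Hawkes simulations with a constant background, and interpret the fitted excitation as countercalling among whales. They leave externally observed covariates as an open problem, since these cannot readily be simulated. Unobserved covariates are harder still. Both difficulties disappear, as far as the excitation parameters are concerned, if the summaries do not respond to the background.

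In this paper we construct such summaries and prove that their limits determine the kernel. For the kernel used by Kang et al. (2026), finitely many of them give a divide-and-conquer estimator that is uniformly consistent over backgrounds, even if an unknown fraction of events is missed. We also prove a central limit theorem and a lower bound. To our knowledge, these are the first guarantees for recovering a space–time kernel from one realization under a background restricted only by a moment bound.

Section 2 describes the model. Section 3 presents the summaries and the results, and Section 4 discusses their limitations. All proofs are in Appendix A.

## 2 Hawkes Processes with an Unknown Background

Write $x=(t_x,s_x)\in\mathbb R\times\mathbb R^d$, with $d\ge1$, and identify a spatial displacement $r$ with $(0,r)$. We consider the model with conditional intensity
$$
\lambda(x)=\mu(x)+\sum_{i}g(x-x_i),
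$$
where $g\ge0$ vanishes for $t\le0$. It is defined by the cluster construction of Hawkes and Oakes (1974). First, the background $\mu$ is drawn. Given $\mu$, immigrants form a Poisson process with intensity $\mu$, and every event $x$ independently has Poisson offspring with intensity $g(\cdot-x)$. Each event is then recorded independently with probability $p\in(0,1]$.

We denote the recorded pattern by $N$. It is observed on a box $\mathcal D=\mathcal D_T\times\mathcal D_S$ with volume $n\ge3$ and shortest side $L\ge1$. Unrecorded events, and events outside $\mathcal D$, still have offspring. Fix a constant $B>1$.

**Assumption 1.** The branching ratio $\alpha=\int g$ is at most $1-1/B$. For each $s$, the function $t\mapsto g(t,s)$ is locally absolutely continuous on $(0,\infty)$, where
$$
g(t,s)+|\partial_tg(t,s)|\le B(1+t)^{-1-1/B}(1+|s|)^{-d-1/B}.
$$
The *instantaneous response* $k(s)=g(0+,s)$ is an even function.

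**Assumption 2.** The field $\mu\ge0$ is jointly measurable, and $\sup_x\mathbb E\mu(x)^6\le B$.

Assumption 1 covers exponential or power-law decay in time, combined with Gaussian, exponential or power-law decay in space. It also covers $g=0$, the Cox model. Assumption 2 allows every bounded deterministic background, and every log-Gaussian background with bounded mean and variance. It imposes no stationarity, mixing or continuity.

Define
$$
R=\sum_{j\ge1}g^{*j},\qquad m=\mu+R*\mu .
$$
Here $R$ is the mean density of all descendants of an event at the origin, and $m$ is the intensity of all events given $\mu$.

## 3 Background-Free Estimation

### 3.1 The Summary Statistic

A *test pair* $(v,w)$ consists of compactly supported Lipschitz functions on $\mathbb R^d$ and $\mathbb R^{1+d}$, respectively, with $v(-r)=-v(r)$ and $w(-u)=w(u)$. Let $\psi$ be a square-integrable probability density on $(0,1]$. Define
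$$
A(v,w)=\sum_{\substack{x,y,z\in N\cap\mathcal D\\ \text{distinct}}}\psi(t_y-t_x)\,v(s_y-s_x)\,w\Big(z-\frac{x+y}2\Big)
\tag{1}
$$
and
$$
\Lambda_g(v,w)=\iint v(r)\,k(r)\,R(u)\,w(u+r/2)\,du\,dr .
\tag{2}
$$
The background does not appear in (2).

**Theorem 1.** *Under Assumptions 1 and 2,*
$$
\mathbb E\big|A(v,w)-p^2\Lambda_g(v,w)N(\mathcal D)\big|\le Cn\Big(b+\frac{\|\psi\|_2}{\sqrt n}+\frac1L\Big),
\tag{3}
$$
*where $b=\sup_\omega|\int\psi(\tau)\sin(\omega\tau)\,d\tau|$ and $C$ depends only on $B,d,v,w$. If in addition, for some $\gamma\in(0,1]$ and all $t,\tau,s$,*
$$
\big\{\mathbb E|\mu(t+\tau,s)-\mu(t,s)|^2\big\}^{1/2}\le B|\tau|^\gamma,
\tag{4}
$$
*then $b$ may be replaced by $\int\tau^\gamma\psi(\tau)\,d\tau$. In particular, the left side of (3) is at most $Cn\varepsilon_n$ in the following cases.*

1. *For every background, with $\psi(\tau)=1/(\tau\log n)$ on $[1/n,1]$ and $\varepsilon_n=1/\log n+1/L$.*
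2. *Under (4), with $\psi$ uniform on $(0,n^{-1/(2\gamma+1)}]$ and $\varepsilon_n=n^{-\gamma/(2\gamma+1)}+1/L$.*

The proof, in Appendix A.2, rests on two cancellations. If neither of two nearly simultaneous events triggered the other, their two time orders are on average equally likely, and the oddness of $v$ removes the pair. For a rough background this is true only after averaging over many time scales, which is the purpose of the weight $1/\tau$. The surviving pairs consist of a parent $x$ and a child $y$.

The third event $z$ is then either a descendant of $y$, or is distributed as it would be around $x$ alone. Events of the second kind are on average symmetric about $x$, because a pair of events can be read from either end, and they cancel too. Only the descendants of $y$ remain, and their density is $R$.

### 3.2 Identification of the Kernel

The limits in Theorem 1 retain the whole kernel.

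**Theorem 2.** *Let $(g,\mu)$ and $(g',\mu')$ satisfy Assumptions 1 and 2 with the same $p$. Suppose that $\int k>0$ and that $g\ne g'$ in $L^1$. Then $\Lambda_g(v,w)\ne\Lambda_{g'}(v,w)$ for some test pair. If, moreover, $\liminf_{L\to\infty}N([0,L]^{1+d})/L^{1+d}>0$ almost surely under the first model, then the two laws of $N$ are mutually singular.*

Appendix A.3 contains the proof. Taking $g'=0$ shows that one realization separates contagion from every Cox process satisfying Assumption 2. More generally, no such background can compensate for a change in the strength, duration or range of triggering.

### 3.3 Blockwise Computation and Parameter Estimation

The triples that contribute to (1) have bounded diameter. Partition $\mathcal D$ into cells of bounded size, and enlarge each cell by this diameter to form overlapping blocks. Each block reports the number of events in its cell and the part of (1) with $x$ in its cell. Adding the reports gives $N(\mathcal D)$ and $A$ exactly. The expected cost is $O(n)$, since the product densities of $N$ up to order three are bounded (Appendix A.1).

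Now let $d=2$, and consider the kernel of Kang et al. (2026),
$$
g_\theta(t,s)=\frac{\alpha}{2\pi\eta\phi^2}\,e^{-t/\eta-|s|/\phi},\qquad t>0.
\tag{5}
$$
Let $\theta=(\alpha,\eta,\phi)$ range over a compact box $\Theta\subset[0,1)\times(0,\infty)^2$. We treat $p$ as unknown and put $a=p\alpha$. Then $p^2\Lambda_{g_\theta}=a^2\tilde\Lambda_\theta$, where $\tilde\Lambda_\theta=\Lambda_{g_\theta}/\alpha^2$ is extended continuously to $\alpha=0$.

Given $J$ test pairs, let $T\in\mathbb R^J$ collect the ratios $A(v_j,w_j)/N(\mathcal D)$, with $0/0=0$, and regard $\tilde\Lambda_\theta$ as the corresponding vector. Let $(\hat a,\hat\theta)$ be a measurable minimizer of $|T-a^2\tilde\Lambda_\theta|$ over $[0,1]\times\Theta$.

**Corollary 3.** *There are finitely many test pairs, depending only on $\Theta$, such that in either case of Theorem 1,*
$$
\mathbb E\Big[\frac{N(\mathcal D)}n\Big(|\hat a-a|^2+a^2|\hat\theta-\theta|\Big)\Big]\le C\varepsilon_n
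$$
*uniformly over $\theta$, $p$ and the admissible backgrounds.*

The proof is in Appendix A.4. Suppose that the observed density of events stays away from zero. Then $\hat\theta$ has error $O_P(\varepsilon_n)$ when $a$ is bounded below. Without that restriction, $\hat a$ has error $O_P(\varepsilon_n^{1/2})$, so contagion is detectable once $a/\varepsilon_n^{1/2}\to\infty$.

The map from $T$ to $\hat\theta$ involves neither the background nor the size of the domain. It can be computed once and reused, without modeling or simulating any covariates.

### 3.4 Uncertainty Quantification

When the weight is concentrated on sufficiently short lags, the statistic can be studentized. For an ordered pair $(x,y)$, let $A_{xy}$ be the sum over $z$ in (1), and put $V=\sum_{x,y}A_{xy}^2$.

**Proposition 4.** *Suppose that Assumption 1 and (4) hold, that $\sup_x\mathbb E\mu(x)^j<\infty$ for every $j$, and that $\sup_x\mathbb P\{\mu(x)<\delta\}\to0$ as $\delta\downarrow0$. Let $v$ and $w$ be nonzero, and let $\psi$ be uniform on $(0,h]$, where $nh\to\infty$ and $(h^\gamma+1/L)\sqrt{nh}\to0$. Then*
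$$
\frac{A(v,w)-p^2\Lambda_g(v,w)N(\mathcal D)}{\sqrt V}\ \Longrightarrow\ \mathrm N(0,1).
$$

The proof is in Appendix A.5. Comparing $A/\sqrt V$ with normal quantiles thus tests $g=0$ at the correct asymptotic level, without fitting a background. The conditions include log-Gaussian backgrounds with exponential covariance, for which $\gamma=1/2$.

### 3.5 A Lower Bound

Under Assumption 2 alone, with $p=1$ and $\mathcal D$ a cube, Corollary 3 detects branching ratios of larger order than $(\log n)^{-1/2}$. No method can replace this by a negative power of $n$, even for stationary backgrounds with exponential moments.

**Theorem 5.** *Fix $\eta,\phi>0$ in (5), and let $p=1$. There is a constant $c$ such that, for all large $n$ and every $\alpha\le(\log n)^{-c}$, there are stationary backgrounds $\mu_0,\mu_1$ with $\mathbb Ee^{\mu_i(x)}\le e^4$ and the following property. The Cox model $(0,\mu_0)$ and the Hawkes model $(g_\theta,\mu_1)$ induce laws on $\mathcal D$ within total variation distance $1/n$. Under both, $N(\mathcal D)\ge n/2$ with probability tending to one.*

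The proof, in Appendix A.6, writes a Hawkes cluster as a signed mixture of Poisson processes and then adds enough background to remove the signs. It draws on the use of polynomial approximation to match Poisson mixtures, as in Wu and Yang (2016).

## 4 Discussion

We have shown that the ambiguity between contagion and heterogeneity can be resolved for the standard space–time Hawkes kernels. Locations are essential to the argument, since the odd function $v$ has no counterpart for a single sequence of event times.

The results allow a general background but rely on the form of the triggering. It must be linear and translation invariant, with a symmetric instantaneous response, and events must not feed back into $\mu$. Kernels with $k=0$ give $\Lambda_g=0$ and are not recovered by these summaries. We also require exact coordinates and a domain that grows in every direction.

Several questions remain open. The exponents $1/2$ and $c$ for the detection threshold do not match, and we do not know whether the rate $1/\log n$ is optimal when $\alpha$ is bounded away from zero. We have not studied finite-sample performance, and we draw no conclusion about the whale data of Kang et al. (2026). Extensions to marked events and to location errors would be useful for such applications.

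## Appendix A Proofs and Derivations

The value of $C$ may change from line to line. For a random quantity, $O(\cdot)$ denotes a bound on its expected absolute value.

### A.1 Preliminaries

Assumption 1 gives
$$
\|R\|_1+\|R\|_\infty\le C,\qquad \|R(\cdot+(\tau,0))-R\|_1\le C|\tau|,\qquad |R(\tau,r)-k(r)|\le C\tau\quad(\tau>0).
\tag{6}
$$
The first bound follows by summing a geometric series. The second holds for $g$, whose total variation in time is integrable over space, and passes to $R=g+g*R$. The third follows from $|g(\tau,r)-k(r)|\le C\tau$ and $(g*R)(\tau,r)\le\tau\|R\|_\infty\sup_t\|g(t,\cdot)\|_1$. Minkowski's inequality also gives $\sup_x\mathbb Em(x)^6\le C$.

We use the following form of the tree expansion of Jovanović et al. (2015).

**Lemma 6.** *Given $\mu$, the $j$th product density of $N$ is $p^j\rho_j$, where*
$$
\rho_j(x_1,\dots,x_j)=\sum_F\int\prod_{a\text{ root}}m(x_a)\prod_{a\to a'}R(x_{a'}-x_a).
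$$
*The sum is over the finitely many rooted forests with labeled vertices $1,\dots,j$ in which each unlabeled vertex has at least two children. The integral is over the positions of the unlabeled vertices.*

*Proof.* Classify $j$ distinct events by the union of their ancestral lines. Apply the multivariate Mecke equation (Last and Penrose, 2017, Theorem 4.4) in each generation. The expected density of a given ancestry is then the product of $\mu$ at its immigrants and $g$ along its edges. Now suppress the unlabeled vertices that have exactly one child. Summing over the lengths of the suppressed chains gives $m$ at each root and $R$ on each edge. Recording contributes the factor $p^j$. ∎

We repeatedly use a *spanning-tree bound*. Suppose that each edge of a connected graph carries a function of the displacement between its ends. Fix some vertices and integrate over the others. Merge the fixed vertices and choose a spanning tree of the resulting graph. Integrating from the leaves bounds the integral by the product of the $L^1$ norms on tree edges and the supremum norms on all other edges. Factors of $m$ are handled by Hölder's inequality. In particular, $\mathbb E\rho_j\le C$ for $j\le6$.

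To compute $\mathbb E(A^j\mid\mu)$, sum over the ways in which points of the $j$ triples can coincide, and apply Lemma 6. Each term is indexed by a graph, which we call a *diagram*. It has the forest edges and two further edges for each triple:

- a $\psi$-edge $xy$, which carries $\psi(t_y-t_x)v(s_y-s_x)$;
- a $w$-edge $xz$, whose factor is bounded by $C\mathbf 1\{|z-x|\le C\}$.

The terms factor over connected components. Hence the $j$th conditional cumulant of $A$ is the sum over connected diagrams.

### A.2 Proof of Theorem 1

*Conditional variance.* In a connected diagram for two triples, integrate one vertex over $\mathcal D$ and apply the spanning-tree bound to the rest. If the two $\psi$-edges join different pairs of vertices, put both in the tree; the term is $O(n)$. If they join the same pair, merge them into one tree edge, whose $L^1$ norm is at most $C\|\psi\|_2^2$. There are at most six factors of $m$, and $\|\psi\|_2\ge1$. The same argument applies to the count, so
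$$
\operatorname{Var}(A\mid\mu)=O(n\|\psi\|_2^2),\qquad \operatorname{Var}\{N(\mathcal D)\mid\mu\}=O(n).
\tag{7}
$$
Since $\mathbb E\{N(\mathcal D)\mid\mu\}=p\int_{\mathcal D}m$, it remains to prove
$$
\mathbb E(A\mid\mu)=p^3\Lambda_g\int_{\mathcal D}m+O(nb+n/L).
\tag{8}
$$
Put $\bar\tau=\int\tau\psi(\tau)\,d\tau$. Taking $\omega=1$ gives $\bar\tau\le b/\sin1$, and also $\bar\tau\le\int\tau^\gamma\psi$. Errors of size $O(n\bar\tau)$ are therefore acceptable in both cases.

*Splitting the third-order density.* For $t_y>t_x$, Lemma 6 gives
$$
\rho_3(x,y,z)=R(y-x)\{\rho_2(x,z)+m(x)R(z-y)\}+\rho_3^0(x,y,z),
\tag{9}
$$
where $\rho_3^0$ collects the forests with no edge between $x$ and $y$. Indeed, consider a forest containing $x\to y$. Either $y$ is a leaf, and deleting it leaves an arbitrary forest on $\{x,z\}$, or the forest is the chain $x\to y\to z$.

Write $\mathbb E(A\mid\mu)=p^3(I_1+I_0)$ according to the two parts of (9). We may drop the restrictions $y,z\in\mathcal D$ at a cost of $O(n/L)$, because they matter only when $x$ is within a bounded distance of the boundary.

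*Forests containing $x\to y$.* Put $y=x+(\tau,r)$. Substitute $u=z-x$ in the term containing $\rho_2$, and $u=z-y$ in the other term. By (6) and the Lipschitz property of $w$,
$$
I_1=\int_{\mathcal D}\int W(z-x)\rho_2(x,z)\,dz\,dx+\Lambda_g\int_{\mathcal D}m+O(n\bar\tau+n/L),
$$
where $W(u)=\int v(r)k(r)w(u-r/2)\,dr$. This function is bounded and compactly supported. It is odd, since $v$ is odd and $k,w$ are even. As $\rho_2$ is symmetric, the integral of $W(z-x)\rho_2(x,z)$ over $\mathcal D^2$ vanishes. The first term is therefore $O(n/L)$.

*The remaining forests.* The function $\rho_3^0$ is symmetric in $x$ and $y$. Exchanging them in the integral over $\mathcal D^3$ allows us to replace $\psi$ in $I_0$ by $\Psi/2$, where $\Psi(\tau)=\psi(\tau)-\psi(-\tau)$.

Fix one forest. Multiply its weight by $w(z-(x+y)/2)$ and integrate over $z$ and the unlabeled vertices. The result has the form
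$$
m(x)^i\,m(y)^j\,S(x,y),
$$
where $i,j\in\{0,1\}$ indicate whether $x$ and $y$ are roots. For $y=x+(\tau,r)$ with $|\tau|\le1$ and $r$ in the support of $v$, we claim that
$$
\mathbb E\{m(x)^iS(x,y)\}^2\le C,\qquad \mathbb E\big[m(x)^im(y)^j\,|S(x,y)-S(x,x+r)|\big]\le C|\tau|.
\tag{10}
$$
The first bound follows from the spanning-tree bound and Minkowski's inequality, as there are at most three roots. For the second, change the factors of $S$ that depend on $y$ one at a time. Each is the $w$-edge or a forest edge joining $y$ to an integration variable, because the edge $xy$ is absent. The difference of such a factor has $L^1$ norm at most $C|\tau|$, by the Lipschitz property or by (6). Putting that edge in the spanning tree proves (10).

Up to $O(n\bar\tau+n/L)$, the contribution of this forest is thus
$$
\frac12\int_{\mathcal D_S}\int v(r)\Big[\int_{\mathcal D_T}f_1(t)\int\Psi(\tau)f_2(t+\tau)\,d\tau\,dt\Big]dr\,ds .
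$$
Here $f_1(t)=m(t,s)^iS((t,s),(t,s+r))$ on $\mathcal D_T$, and $f_2(t)=m(t,s+r)^j$ within distance one of $\mathcal D_T$. Both functions are zero elsewhere.

The Fourier transform of $\Psi$ is bounded by $2b$. By Plancherel's theorem, the bracket has absolute value at most $2b\|f_1\|_2\|f_2\|_2$, which is $O(b|\mathcal D_T|)$ by (10). This proves (8).

Under (4), the field $m$ satisfies the same Hölder bound with a different constant. Since $\int\Psi=0$, we may replace $f_2(t+\tau)$ by $f_2(t+\tau)-f_2(t)$. The Cauchy–Schwarz inequality then bounds the bracket by $O(|\mathcal D_T|\int\tau^\gamma\psi)$.

*The two weights.* In case 1, $b\le C/\log n$, because the integrals of $\sin(u)/u$ over intervals are uniformly bounded. Also $\|\psi\|_2^2\le n/(\log n)^2$. For the uniform density on $(0,h]$, we have $\int\tau^\gamma\psi\le h^\gamma$ and $\|\psi\|_2^2=1/h$, which gives case 2. ∎

### A.3 Proof of Theorem 2

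Fix a sequence of test pairs that is dense among all test pairs in the supremum norm.

**Lemma 7.** *Let $G(r,u)$ be integrable, even in $r$, and zero for $t_u\le0$. If $\iint v(r)w(u+r/2)G(r,u)\,du\,dr=0$ for every pair in the sequence, then $G=0$ almost everywhere.*

*Proof.* By density, $\iint v(r)w(u)G(r,u-r/2)\,du\,dr=0$ for all test pairs. Every Lipschitz function with compact support in $\{t>0\}$ extends to an even one. Hence the part of $G(r,u-r/2)$ that is odd in $r$ vanishes, so
$$
G(r,u-r/2)=G(-r,u+r/2)=G(r,u+r/2)
$$
almost everywhere. For almost every $r$, the function $G(r,\cdot)$ is thus integrable and has the nonzero period $r$. It must vanish. ∎

Suppose that $\Lambda_g=\Lambda_{g'}$ on all test pairs. Lemma 7 gives $k(r)R(u)=k'(r)R'(u)$ almost everywhere. Letting $t_u\downarrow0$ outside a null set and using (6), we obtain $k(r)k(s)=k'(r)k'(s)$. Both functions are nonnegative and $\int k>0$, so $k=k'$, and then $R=R'$. The Fourier identity $(1-\hat g)(1+\hat R)=1$ gives $g=g'$. This proves the first assertion.

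Now take a test pair on which the two limits differ, and the cubes $[0,L_j]^{1+d}$ with $L_j=e^{j^2}$. The bounds $\varepsilon_n$ in case 1 of Theorem 1 are summable along this sequence. Under each model, therefore, $\{A-p^2\Lambda N(\mathcal D)\}/n\to0$ almost surely, with that model's value of $\Lambda$. The event that $\liminf N(\mathcal D)/n>0$ and $A/N(\mathcal D)\to p^2\Lambda_g$ has probability one under the first model and zero under the second. ∎

### A.4 Proof of Corollary 3

Put $G_{c,\theta}(r,u)=c\,k(r)R(u)/\alpha^2$. The series for $R$ shows that this is a continuously differentiable function of $(c,\theta)$ with values in $L^1$, including at $\alpha=0$. Let $\kappa(\omega)=(1+\phi^2|\omega|^2)^{-3/2}$. The Fourier transform of $G_{c,\theta}$ in its two spatial arguments is
$$
c\,\eta^{-2}\kappa(\omega')\kappa(\omega)\exp\big[-\{1-\alpha\kappa(\omega)\}t/\eta\big].
$$
For $c>0$, its logarithm is affine in $t$. The intercept determines $c/\eta^2$ and $\phi$. The slope at two values of $|\omega|$ then determines $\eta$ and $\alpha$. These inversions are smooth, so for $c>0$ the map $(c,\theta)\mapsto G_{c,\theta}$ is injective, nonzero, and has an injective derivative.

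We claim that, for some $J$, the first $J$ test pairs satisfy
$$
|\tilde\Lambda_\theta-c\tilde\Lambda_{\theta'}|\ge J^{-1}(|1-c|+|\theta-\theta'|),\qquad c\in[0,1],\quad\theta,\theta'\in\Theta.
\tag{11}
$$
Otherwise, choose a violation for each $J$ and pass to a convergent subsequence. If $(1,\theta)$ and $(c,\theta')$ have different limits, Lemma 7 shows that $G$ agrees at those limits, which is impossible. If they have the same limit, pass to a limit of the normalized differences. Lemma 7 then shows that the derivative of $G$ vanishes in a nonzero direction, which is also impossible.

By homogeneity, (11) gives
$$
|a^2\tilde\Lambda_\theta-\hat a^2\tilde\Lambda_{\hat\theta}|\ge J^{-1}\big(|a^2-\hat a^2|+\max(a^2,\hat a^2)|\theta-\hat\theta|\big).
$$
By the definition of the estimator, the left side is at most $2|T-a^2\tilde\Lambda_\theta|$. Use $|\hat a-a|^2\le|\hat a^2-a^2|$, multiply by $N(\mathcal D)/n$, and apply Theorem 1. ∎

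### A.5 Proof of Proposition 4

By (7) and the Hölder form of (8),
$$
\mathbb E(A\mid\mu)-p^2\Lambda_gN(\mathcal D)=O(nh^\gamma+n/L+\sqrt n)=o_P\big(\sqrt{n/h}\big).
$$
It therefore suffices to study $A-\mathbb E(A\mid\mu)$.

The variance diagrams whose two $\psi$-edges join the same ordered pair sum to $\mathbb E(V\mid\mu)$. Those with oppositely ordered edges on the same pair vanish, and the rest are $O(n)$. Hence $\operatorname{Var}(A\mid\mu)=\mathbb E(V\mid\mu)+O(n)$.

In any connected diagram, we can put one $\psi$-edge in the spanning tree, and each other $\psi$-edge costs at most $C/h$. The $j$th conditional cumulant of $A$ is thus $O(nh^{1-j})$, with a constant depending on $j$. Similarly, $\operatorname{Var}(V\mid\mu)=O(nh^{-3})$, so $V=\operatorname{Var}(A\mid\mu)+o_P(n/h)$.

We next bound the variance below. Given $\mu$, the recorded immigrants without children form a Poisson process with intensity $pe^{-\alpha}\mu$, independent of all other events. Retain in $V$ only the pairs from this process. By the Mecke equation, and by bounding the second moment of the sum over $z$ below by the variance of its Poisson part,
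$$
\mathbb E(V\mid\mu)\ge(pe^{-\alpha})^3\int_{\mathcal D^3}(\psi vw)^2\mu(x)\mu(y)\mu(z)\,dx\,dy\,dz .
$$
The measure $(\psi vw)^2\,dx\,dy\,dz$ on $\mathcal D^3$ has mass of exact order $n/h$. The expected fraction of this mass on which one of the three values of $\mu$ is below $\delta$ is at most $3\sup_x\mathbb P\{\mu(x)<\delta\}$. By Markov's inequality, $(h/n)\operatorname{Var}(A\mid\mu)$ is bounded away from zero in probability.

The standardized conditional cumulant of each order $j\ge3$ is therefore $O_P\{(nh)^{1-j/2}\}$ and tends to zero. Every subsequence has a further subsequence along which all these cumulants tend to zero almost surely. The method of moments gives conditional, and hence unconditional, asymptotic normality. Slutsky's theorem completes the proof. ∎

### A.6 Proof of Theorem 5

Put $K=\lceil3\log n\rceil$ and write $g_\theta=\alpha g_1$. Constants now depend only on $\eta$ and $\phi$, and $n$ is large.

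*Measures on configurations.* We work with complex measures $\nu$ on finite point configurations $X$, with norm $\|\nu\|=\int(1+\#X)\,d|\nu|$. Superposition defines a commutative product, and the norm is submultiplicative. The unit $1$ is the point mass at the empty configuration.

Let $\delta_x$ be the point mass at $\{x\}$, and put $[\zeta]=\int\zeta(x)\delta_x\,dx$, so that $\|[\zeta]\|=2\|\zeta\|_1$. The Poisson law with integrable intensity $\xi$ is
$$
P_\xi=\exp\Big([\xi]-\int\xi\Big).
$$
It satisfies $\|P_\xi\|=1+\int\xi$ and $P_\xi P_{\xi'}=P_{\xi+\xi'}$. Let $H_\xi$ be the law of this Poisson process together with all its descendants.

*A smoothed kernel.* Average $g_1$ over time shifts in $[0,e^{-K}]$, and multiply by a smooth cutoff supported in the ball of radius $r_K=CK$. For large enough $C$, this gives a function $\tilde g\ge0$ with $\int\tilde g\le1$ and
$$
\|g_1-\tilde g\|_1\le Ce^{-K},\qquad\tilde g(x)=\int e^{\mathrm i\omega\cdot x}\chi(\omega)\,d\omega,\qquad\|\chi\|_1\le CK.
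\tag{12}
$$
For the last bound, the spatial transform $\kappa$ is integrable on $\mathbb R^2$. The temporal transform is at most $C\min(1,|\omega|^{-1},e^K|\omega|^{-2})$, which has integral at most $CK$. The $L^1$ norm of the transform of the cutoff does not depend on its scale.

Call $\xi$ a *profile of level $j$* if $0\le\xi\le j$ and $\xi$ vanishes outside the ball of radius $jr_K$. For $j\le2K$, such a profile has $\int\xi\le K^C$. Put $q=K^{-4}$.

**Lemma 8.** *There is a constant $C_1$ such that the following holds for $\alpha\le K^{-C_1}$. For each profile $\xi$ of level $j\le K$, there are real signed measures $Q_l(\xi,\cdot)$, $1\le l\le K$, on profiles of level $j+l$, with total variation at most $q^l$, such that*
$$
\Big\|H_\xi-P_\xi-\sum_{l=1}^K\int P_{\xi'}\,Q_l(\xi,d\xi')\Big\|\le K^Ce^{-K}.
$$

*Proof.* The law $U_x$ of an event at $x$ together with its descendants satisfies
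$$
U_x=\delta_x\exp\Big\{\alpha\int g_1(y-x)(U_y-1)\,dy\Big\},\qquad H_\xi=P_\xi\exp\Big\{\int\xi(x)(U_x-\delta_x)\,dx\Big\}.
$$
For small complex $\alpha$, the first equation is a contraction on $\{\sup_x\|U_x\|\le4\}$. We may thus expand the last exponential in powers of $\alpha$. For $l\ge1$, the coefficient of $\alpha^l$ is a linear combination of integrals
$$
\int\prod_{a\text{ root}}\xi(x_a)\prod_{a\to a'}g_1(x_{a'}-x_a)\prod_{a\in E}\delta_{x_a}.
\tag{13}
$$
Each is indexed by a forest with $l$ edges and no isolated vertices, and a subset $E$ of its at most $2l$ vertices. The absolute coefficients sum to at most $C^l$. Indeed, they are majorized by the series for $\exp(u-1)$, where the scalar solution of $u=\exp\{\alpha(u+1)\}$ is analytic at $\alpha=0$.

Each integral (13) has norm at most $K^{Cl}$. For large $C_1$, discarding the orders $l>K$ and replacing $g_1$ by $\tilde g$ therefore cost at most $K^Ce^{-K}$.

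After this replacement, all vertices lie in the ball of radius $(j+l)r_K$. Restrict them to that ball and insert the Fourier representation (12) on every edge. For fixed frequencies, the integral factors over the vertices. Each vertex contributes $[\zeta]$ or $\int\zeta$, where $\zeta$ is supported in the ball and $|\zeta|\le K$. Split the real and imaginary parts of each $\zeta$ into positive and negative parts. Then (13) becomes a mixture, with total variation at most $K^{Cl}$, of products of at most $2l$ factors $[\zeta]$ with $0\le\zeta\le K$.

We now replace each $[\zeta]$ by a signed Poisson mixture. Choose $\epsilon_0=K^{-C}$ so that $\epsilon_0\le1/(2K)$ and $3\epsilon_0\int\zeta\le1$ for all these $\zeta$. Markov's polynomial inequality states that
$$
|f'(0)|\le2K^2\epsilon_0^{-1}\sup_{[0,\epsilon_0]}|f|
$$
for polynomials $f$ of degree at most $K$. By the Hahn–Banach and Riesz theorems, there is a signed measure $\sigma$ on $[0,\epsilon_0]$, with total variation at most $2K^2/\epsilon_0$, such that $f'(0)=\int f\,d\sigma$ for all these polynomials.

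Apply this identity to the Taylor polynomial of degree $K$ of $\epsilon\mapsto P_{\epsilon\zeta}$. The remainder has norm at most $e/(K+1)!$, since $\|[\zeta]-\int\zeta\|\le3\int\zeta$. We obtain
$$
\Big\|[\zeta]-P_0\int\zeta-\int P_{\epsilon\zeta}\,\sigma(d\epsilon)\Big\|\le\frac{K^C}{K!}.
$$
Substituting this in every factor changes the coefficient of $\alpha^l$ by at most $K^{Cl}/K!$. After multiplication by $P_\xi$, the term of order $l$ is a mixture of the laws $P_{\xi+\sum_a\epsilon_a\zeta_a}$, with total variation at most $(\alpha K^C)^l\le q^l$ for large $C_1$. These profiles have level $j+l$, because there are at most $2l$ summands and each is at most $1/2$. Taking real parts proves the lemma. ∎

*Removing the signs.* Let $M_1$ be the unit mass at the indicator of the unit cube, a profile of level one. Define
$$
M_j=\sum_{l=1}^{j-1}M_{j-l}|Q_l|,\qquad2\le j\le K,
$$
where $MQ=\int M(d\xi)Q(\xi,\cdot)$. The profiles that occur are described by finitely many real parameters, so these kernels are measurable. By induction, $M_j$ is carried by profiles of level $j$ and has mass at most $(2q)^{j-1}$. Put
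$$
M=\sum_{j=1}^KM_j,\qquad M'=M+\sum_{j+l\le K}M_jQ_l .
$$
Since $\sum_{j+l\le K}M_j|Q_l|=M-M_1$, we have $M_1\le M'\le2M$. In particular, $M'$ is a positive measure. Integrate Lemma 8 against $M$. The terms with $j+l>K$ have total norm at most $K^C(2q)^K$, so
$$
\Delta=\int H_\xi\,M(d\xi)-\int P_\xi\,M'(d\xi)\quad\text{satisfies}\quad\|\Delta\|\le K^Ce^{-K}.
\tag{14}
$$

*The two models.* Let $\mu_1=\sum_i\xi_i(\cdot-x_i)$, where the pairs $(x_i,\xi_i)$ form a Poisson process with intensity $dx\,M(d\xi)$. Define $\mu_0$ in the same way from $M'$. Both fields are stationary. For each of them, the exponential formula for Poisson processes gives
$$
\log\mathbb Ee^{\mu(0)}\le2(e-1)+C\sum_{j\ge2}(2q)^{j-1}e^j(jr_K)^3\le4
$$
for large $n$. Both dominate the field generated by $M_1$, which has mean one and finite range. Chebyshev's inequality then gives $\mathbb P\{N(\mathcal D)\ge n/2\}\to1$.

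The models $(g_\theta,\mu_1)$ and $(0,\mu_0)$ are Poisson processes of translated clusters, with the two cluster measures in (14). For a configuration $X$, the set of translations that make it meet $\mathcal D$ has volume at most $n\,\#X$. The intensity measures of the clusters meeting $\mathcal D$ therefore differ in total variation by at most $n\|\Delta\|$.

Couple the two Poisson processes through the common part of these intensities. The patterns on $\mathcal D$ then agree except with probability at most $nK^Ce^{-K}\le1/n$. Finally, $(\log n)^{-c}\le K^{-C_1}$ for $c=C_1+1$ and large $n$. ∎
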